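\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbb S}
\newcommand{\bH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cb}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\spn}[1]{\|#1\|_{\mathrm{sp}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

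\title[Sparse domination beyond the Dini condition]{Sparse domination of singular integrals\\ beyond the Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B20. Secondary: 42B25}
\keywords{Sparse forms, dyadic shifts, $T(1)$ theorems, Dini condition, matrix weights}

\begin{document}

\begin{abstract}
We show that the optimal constant in the sparse domination of an $L^2$ bounded dyadic shift is of order $m_0+\sqrt{m_1m_2}$, where $m_1,m_2$ are the complexities of its kernels in the two variables and $m_0$ is the complexity of their marginals. This improves the bound $\max\{m_1,m_2\}$ of Culiuc, Di Plinio and Ou. We deduce a uniform sparse $T(1)$ theorem under a necessary and sufficient condition on the corresponding three moduli of continuity. Only the marginals have to be Dini continuous. For a kernel with moduli $\log^{-\alpha_1}(e/t)$ and $\log^{-\alpha_2}(e/t)$ the remaining condition is
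\[
\frac1{\alpha_1}+\frac1{\alpha_2}<2,
\]
which allows H\"ormander's condition to fail. For equal moduli we recover the recent Dini $T(1)$ theorem of K.~Li, and prove that it is false for every modulus which is not Dini.
\end{abstract}
\maketitle

\section{Main results and context}\label{s1}

Culiuc, Di Plinio and Ou \cite{CDO} proved that bounded dyadic shifts are dominated by a single sparse form, with a constant linear in the complexity. From this they obtained a sparse $T(1)$ theorem for H\"older continuous kernels. A recent result of Li \cite{Li}, combined with one of Lacey \cite{Lac}, extends the latter theorem to kernels which are Dini continuous in both variables.

In this paper we find the exact dependence on the complexity in the first theorem and the exact regularity needed in the second. Linear growth, and with it the Dini condition, turns out to be forced only by the \emph{marginals} of the kernel, that is, by its integrals in one variable at a fixed scale. In the rest of the operator, smoothness in one variable compensates for roughness in the other. The comparison with earlier work follows the statements.

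\subsection{Main results}
Cubes are half-open with sides parallel to the axes, and $|x|$ is the maximum norm on $\R^d$. The constants $C,c>0$, and those implied by $\lesssim$, depend only on $d$ unless otherwise indicated. We write $f_Q$ for the mean of $f$ on $Q$ and $\av f_Q$ for the mean of $|f|$. A collection $\cS$ of cubes is \emph{sparse} if there are pairwise disjoint sets $E(Q)\subset Q$, $Q\in\cS$, with $|E(Q)|\ge\eta|Q|$. Here $\eta=\eta(d)\le\frac12$ is fixed, and small enough for the results we quote. Put
\[
\Lambda_\cS(f_1,f_2)=\sum_{Q\in\cS}|Q|\av{f_1}_Q\av{f_2}_Q,\qquad
\Lambda^*(f_1,f_2)=\sup_{\cS\text{ sparse}}\Lambda_\cS(f_1,f_2).
\]
Let $B$ be a bilinear form on the space $L^\infty_c$ of bounded compactly supported functions. We denote by $\|B\|_2$ its $L^2\times L^2$ norm and by $\spn B$ the least constant $A$ such that $|B|\le A\Lambda^*$. The maximal theorem gives $\Lambda^*(f_1,f_2)\lesssim\|f_1\|_2\|f_2\|_2$, so that $\|B\|_2\lesssim\spn B$.

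Let $\D$ be a dyadic lattice. For a cube $Q$, let $\D(Q)$ consist of its dyadic subcubes and $\D_m(Q)$ of those with sidelength $2^{-m}\ell(Q)$. A function on $Q$ has \emph{depth} $m$ if it is constant on each cube of $\D_m(Q)$. Given integers $m_0,m_1,m_2\ge1$, a \emph{dyadic shift of type} $(m_0,m_1,m_2)$ is a form
\[
\bS=\sum_{Q\in\D}S_Q,\qquad S_Q(f_1,f_2)=\int_{Q\times Q}s_Q(x_1,x_2)f_1(x_1)f_2(x_2)\dd x_1\dd x_2,
\]
with the following properties.
\begin{itemize}
\item[A1.] $|s_Q|\le|Q|^{-1}$, and $s_Q=0$ outside finitely many generations of $\D$.
\item[A2.] $s_Q$ has depth $m_i$ in the variable $x_i$, for $i=1,2$.
\item[A3.] The marginals $u_{1Q}=\int_Qs_Q\dd x_2$ and $u_{2Q}=\int_Qs_Q\dd x_1$ have depth $m_0$.
\end{itemize}
Its subshifts are the forms $\bS_{\mathcal Q}=\sum_{Q\in\mathcal Q}S_Q$, $\mathcal Q\subset\D$. We call $\bS$ a \emph{Haar shift} if in addition each $s_Q$ is a linear combination of products $h_{I_1}(x_1)h_{I_2}(x_2)$ of mean zero Haar functions with $I_i\in\D_{m_i-1}(Q)$. These are the cancellative shifts of \cite{Hyt}.

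\begin{theorem}\label{shift}
Let $f_1,f_2\in L^1(\R^d)$ have compact support and let $\D$ be a dyadic lattice. There is a sparse collection $\cS_\D$ such that every dyadic shift $\bS$ on $\D$, of any type $(m_0,m_1,m_2)$, satisfies
\begin{equation}\label{e:shift}
|\bS(f_1,f_2)|\le C\big(\|\bS\|_2+m_0+\sqrt{m_1m_2}\big)\Lambda_{\cS_\D}(f_1,f_2).
\end{equation}
For Haar shifts the factor in parentheses may be replaced by
\begin{equation}\label{e:haar}
\min\{m_1,m_2\}+\sqrt{\max\{m_1,m_2\}}.
\end{equation}
\end{theorem}

Property A3 always holds with $m_0=\max\{m_1,m_2\}$, and this choice gives \cite[Theorem 1]{CDO}. If the marginals vanish one may take $m_0=1$. Theorem \ref{shift} is proved in Section \ref{s2}.

We pass to singular integrals. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$ and $\omega(1)=1$. Thus
\begin{equation}\label{e:concave}
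\omega(s)\min\{1,t/s\}\le\omega(t),\qquad s,t>0,
\end{equation}
and in particular $\min\{1,t\}\le\omega(t)$. Define
\[
N_\omega(\lambda)=\#\{k\ge0:\omega(2^{-k})>\lambda\},\qquad
[\omega_1,\omega_2]=\int_0^1\sqrt{N_{\omega_1}(\lambda)N_{\omega_2}(\lambda)}\dd\lambda .
\]
Then $[\omega_1,\omega_2]\ge1$, and $[\omega,\omega]=\sum_{k\ge0}\omega(2^{-k})$ is comparable to the Dini integral $\int_0^1\omega(t)\dd t/t$.

By an operator we mean a linear map $T:L^\infty_c\to L^1_{\mathrm{loc}}$ having a transpose $T^t$ of the same kind. We identify $T$ with the bilinear form $\av{Tf_1,f_2}$. It has kernel $K$ if
\[
\av{Tf_1,f_2}=\iint K(x_1,x_2)f_1(x_1)f_2(x_2)\dd x_1\dd x_2
\]
whenever $f_1,f_2$ have disjoint supports. The class $\U(\omega_0,\omega_1,\omega_2)$ consists of the operators which have a kernel $K$ and satisfy the following conditions.
\begin{itemize}
\item[B1.] Off the diagonal $K=\sum_{j\in\Z}K_j$, where $K_j$ is supported in $\{|x_1-x_2|\le2^j\}$, $|K_j|\le2^{-jd}$, and for all $x_1,x_2,h\in\R^d$
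\begin{align*}
|K_j(x_1+h,x_2)-K_j(x_1,x_2)|&\le2^{-jd}\omega_1(2^{-j}|h|),\\
|K_j(x_1,x_2+h)-K_j(x_1,x_2)|&\le2^{-jd}\omega_2(2^{-j}|h|).
\end{align*}
\item[B2.] Both marginals $u=\int K_j\dd x_2$ and $u=\int K_j\dd x_1$ satisfy
\[
|u(x+h)-u(x)|\le\omega_0(2^{-j}|h|).
\]
\item[B3.] $\int_Q\big(|T\one_Q|+|T^t\one_Q|\big)\le|Q|$ for every cube $Q$.
\end{itemize}

\begin{remark}\label{r:standard}
Up to a dimensional factor, B1 is equivalent to the usual estimates: $|K|\le|x_1-x_2|^{-d}$, and moving $x_i$ by $h$, with $|h|\le|x_1-x_2|/2$, changes $K$ by at most $|x_1-x_2|^{-d}\omega_i(|h|/|x_1-x_2|)$. One implication follows by summing in $j$, the other by a smooth radial partition of unity in $x_1-x_2$. Again up to such a factor, B1 implies B2 with $\omega_0=(\omega_1+\omega_2)/2$.

A testing condition like B3 is necessary for $L^2$ boundedness. For Dini kernels it is equivalent, up to constants, to the hypotheses $|\av{T\one_Q,\one_Q}|\le|Q|$ and $T1,T^t1\in\mathrm{BMO}$ of \cite{CDO}, as one sees by writing $1=\one_Q+\one_{3Q\setminus Q}+\one_{(3Q)^c}$.
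\end{remark}

\begin{theorem}\label{main}
Let $f_1,f_2\in L^\infty_c$. There is a sparse collection $\cS$ such that, for all moduli with $[\omega_0,\omega_0]+[\omega_1,\omega_2]<\infty$,
\[
\sup_{T\in\U(\omega_0,\omega_1,\omega_2)}|\av{Tf_1,f_2}|\le C\big([\omega_0,\omega_0]+[\omega_1,\omega_2]\big)\Lambda_\cS(f_1,f_2).
\]
\end{theorem}

The proof is in Section \ref{s3}. In Section \ref{s4} we show that both theorems are optimal for all values of the parameters. The restrictions on $m_0$ and $\omega_0$ below lose no generality, since marginals are at least as regular as the kernel.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(a)] Let $m_0\le\max\{m_1,m_2\}$. There is a dyadic shift of type $(m_0,m_1,m_2)$, all of whose subshifts have $L^2$ norm at most $1$, with $\spn\bS\ge c(m_0+\sqrt{m_1m_2})$. There is also a Haar shift whose sparse norm is at least $c$ times \eqref{e:haar}.
\item[(b)] The supremum of $\|T\|_2$ over those $T\in\U(\omega_0,\omega_1,\omega_2)$ whose marginals in B2 all vanish is at least $c[\omega_1,\omega_2]$.
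\item[(c)] Let $\omega_0\le\max\{\omega_1,\omega_2\}$. The supremum of $\spn T$ over those $T\in\U(\omega_0,\omega_1,\omega_2)$ with $\|T\|_2\le1$ is at least $c[\omega_0,\omega_0]$.
\end{itemize}
If the lower bound in \textup{(b)} or \textup{(c)} is infinite, then the norm in question is infinite for a single such operator.
\end{theorem}

Hence, for $\omega_0\le\max\{\omega_1,\omega_2\}$,
\[
\sup_{T\in\U(\omega_0,\omega_1,\omega_2)}\spn T\simeq[\omega_0,\omega_0]+[\omega_1,\omega_2].
\]
If $\omega(t)$ is comparable on $(0,1]$ to $\log^{-\alpha}(e/t)$, then $N_\omega(\lambda)$ is comparable to $\lambda^{-1/\alpha}$. For a H\"older modulus, to which we assign $\alpha=\infty$, it is comparable to $\log(2/\lambda)$. This gives the following special cases.

\begin{corollary}\label{logs}
\begin{itemize}
\item[(a)] Let $\omega_0$ be Dini, and let $\omega_1,\omega_2$ have exponents $\alpha_1,\alpha_2\in(0,\infty]$ in the above sense. If $1/\alpha_1+1/\alpha_2<2$, then $\U(\omega_0,\omega_1,\omega_2)$ admits a uniform sparse bound. Otherwise it contains an operator which is unbounded on $L^2$.
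\item[(b)] All operators in $\U(\omega,\omega,\omega)$ are bounded on $L^2$ if and only if $\omega$ is Dini.
\end{itemize}
\end{corollary}

For example, let $K$ obey the usual estimates with a H\"older modulus $\omega_2$, and let $K(x_1,\cdot)$ have mean zero on the spheres centered at $x_1$. With a radial partition of unity one marginal vanishes and the other is H\"older continuous. The sparse $T(1)$ theorem therefore holds for every $\alpha_1>\frac12$, whereas the Dini condition asks for $\alpha_1>1$. Weighted and vector-valued consequences are collected in Section \ref{s5}.

\subsection{Context}
The $T(1)$ theorem of David and Journ\'e \cite{DJ} concerns H\"older moduli. It was extended to moduli with $\sum_k\sqrt k\,\omega(2^{-k})<\infty$ by Deng, Yan and Yang \cite{DYY}, a condition implicit in the work of Figiel \cite{Fig}. Grau de la Herr\'an and Hyt\"onen \cite{GH} reached the same threshold through a dyadic representation. On the negative side, H\"ormander's integral condition is not sufficient \cite{YYD}. The Dini case, asked for by Lerner and Ombrosi \cite{LO}, was settled by Li \cite{Li}, so the sufficiency in Corollary \ref{logs}(b) is his.

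Sparse domination originates with Lerner \cite{Ler13}. It was derived from testing conditions for H\"older kernels in \cite{CDO} and by Lacey and Mena \cite{LM}, and from $L^2$ boundedness for Dini kernels in \cite{Lac,HRT,Ler16}. Together with \cite{Li}, these results give a sparse $T(1)$ theorem when $\omega_1$ and $\omega_2$ are both Dini. The criteria of \cite{Ler16,LO} require regularity in only one variable. However, to produce $L^1$ averages they assume a form of the weak $(1,1)$ inequality, which classical theory does not supply for our kernels. The next remark shows that Theorem \ref{main} goes strictly further.

\begin{remark}
(i) If $\omega_1$ is not Dini, then $\U(\omega_0,\omega_1,\omega_2)$ contains operators which violate H\"ormander's condition. Let $u,v$ be nonzero Lipschitz functions of mean zero, supported in $\{|x|\le1\}$ and $\{\frac14\le|x|\le\frac12\}$ respectively. Put
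\[
K_j(x_1,x_2)=\omega_1(2^{-j})\,u(x_1)\,2^{-jd}v(2^{-j}x_2),\qquad j\ge1.
\]
The sum $K$ lies in $L^2(\R^{2d})$, so by \eqref{e:concave} a small multiple of it satisfies B1--B3. If $u(x_1)\ne u(x_1')$, then $K(x_1,\cdot)-K(x_1',\cdot)$ is not integrable at infinity.

(ii) One may have $[\omega_1,\omega_2]<\infty$ when neither modulus is Dini. Let $a_l=2^{2^l}$, and let $\omega_i(t)$ be the normalized sum of $a_l^{-1}\min\{1,2^{a_l}t\}$ over $l\ge1$ with $l\equiv i\pmod 2$. Both Dini sums diverge. For $l\equiv i$ we have $\omega_i(4^{-a_l})\le C/a_{l+2}$. Therefore $N_{\omega_1}N_{\omega_2}\le4a_{l-1}a_l$ on $[C/a_{l+1},C/a_l]$ for $l\geq 2$, and $[\omega_1,\omega_2]\lesssim\sum_la_l^{-1/4}$.
\end{remark}

We use several earlier ideas. The stopping time and the Calder\'on--Zygmund decomposition of both functions in Section \ref{s2} are those of \cite{CDO}. Our gain comes from the mixed terms, where we use orthogonality across all scales instead of separating the scales. Estimating a bad part by $L^2$ methods goes back to Fefferman \cite{Fef} and Christ \cite{Chr}. In Section \ref{s3} we split an operator into a bounded part and a part with a smooth kernel, with the help of paraproducts. This is the strategy of \cite{Li}, which has a dyadic precursor in \cite{AY}. Grouping many complexities into one block appears in \cite{HRT,Li}, and averaging shifts over lattices in \cite{Pet,Hyt}. Li's theorem itself is not used in our proofs.

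\section{Proof of Theorem \ref{shift}}\label{s2}

We prove a version for linear combinations of shifts, which will be needed in Section \ref{s3}. Only the $L^2$ norm of the whole combination enters the estimate. For a shift of type $(m_0,m_1,m_2)$ put $\kappa(\bS)=m_0+\sqrt{m_1m_2}$. For a Haar shift, $\kappa(\bS)$ may instead denote \eqref{e:haar} throughout this section.

\begin{proposition}\label{comb}
Let $f_1,f_2,\D$ be as in Theorem \ref{shift}. There is a sparse collection $\cS_\D$ such that every finite linear combination $\bS=\sum_n\tau_n\bS^n$ of dyadic shifts on $\D$ satisfies
\[
|\bS(f_1,f_2)|\lesssim\Big(\|\bS\|_2+\sum_n|\tau_n|\kappa(\bS^n)\Big)\Lambda_{\cS_\D}(f_1,f_2).
\]
\end{proposition}

We use the projections
\[
E_Q^mf=\sum_{R\in\D_m(Q)}f_R\one_R,\qquad P_Q^m=E_Q^m-E_Q^0,\qquad D_Q^m=E_Q^m-E_Q^{m-1}.
\]
The martingale differences $\Delta_Q=D_Q^1$ are mutually orthogonal, whence
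\begin{equation}\label{e:orth}
\sum_{Q\in\D}\|P_Q^mf\|_2^2\le m\|f\|_2^2,\qquad\sum_{Q\in\D}\|D_Q^mf\|_2^2\le\|f\|_2^2.
\end{equation}
By A1 and A2, a single shift satisfies
\begin{equation}\label{e:size}
S_Q(f_1,f_2)=S_Q(E_Q^{m_1}f_1,E_Q^{m_2}f_2),\qquad|S_Q(f_1,f_2)|\le|Q|\av{f_1}_Q\av{f_2}_Q.
\end{equation}
Summing the second bound over generations gives, for any $I\in\D$,
\begin{equation}\label{e:tail}
\sum_{\ell(R)>\ell(I)}|S_R(f_1,f_2)|\le|I|^{-1}\|f_1\|_1\|f_2\|_1.
\end{equation}
For a Haar shift the identity in \eqref{e:size} holds with $D_Q^{m_i}$ in place of $E_Q^{m_i}$, so $\|\bS\|_2\le1$ by \eqref{e:orth}. Thus Proposition \ref{comb} implies both parts of Theorem \ref{shift}.

\subsection{The sparse collection}
For $Q\in\D$, let $\I_Q$ be the family of maximal $I\in\D(Q)$ such that $\av{f_i}_I>4\av{f_i}_Q$ for $i=1$ or $i=2$. These are disjoint proper subcubes of $Q$, of total measure at most $|Q|/2$. Choose a cube $\overline Q$ which contains both supports and is the union of $2^d$ congruent cubes $Q_k\in\D$. Let $\cS_0=\{Q_k\}$ and $\cS_{\nu+1}=\bigcup_{Q\in\cS_\nu}\I_Q$. Then
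\[
\cS_\D=\{\overline Q\}\cup\bigcup_{\nu\ge1}\cS_\nu
\]
is sparse.

\subsection{Main line of proof of Proposition \ref{comb}}
Given $Q\in\D$, let $\G$ be the family of those $R\in\D(Q)$ which are not contained in any $I\in\I_Q$. Write
\[
f_i\one_Q=g_i+b_i,\qquad b_i=\sum_{I\in\I_Q}\big(f_i-(f_i)_I\big)\one_I.
\]
By maximality and Lebesgue differentiation,
\begin{equation}\label{e:cz}
\|g_i\|_\infty\lesssim\av{f_i}_Q,\qquad\|b_i\one_I\|_1\lesssim|I|\av{f_i}_Q\quad(I\in\I_Q).
\end{equation}
The main estimate does not involve the $L^2$ norm of the shift.

\begin{lemma}\label{iter}
Every dyadic shift $\bS$ on $\D$ satisfies
\[
|\bS_\G(f_1,f_2)-\bS_\G(g_1,g_2)|\lesssim\kappa(\bS)|Q|\av{f_1}_Q\av{f_2}_Q.
\]
\end{lemma}

Assume the lemma for now. Let $\bS=\sum\tau_n\bS^n$, define its subshifts by linearity, and put $A=\|\bS\|_2+\sum|\tau_n|\kappa(\bS^n)$. For $I\in\D$ and $\varphi_1,\varphi_2\in L^\infty_c$, the numbers $\bS_{\D(I)}(\varphi_1,\varphi_2)$ and $\bS(\varphi_1\one_I,\varphi_2\one_I)$ differ only by the terms with $R\supsetneq I$. Hence \eqref{e:tail} gives
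\[
|\bS_{\D(I)}(\varphi_1,\varphi_2)|\le A\|\varphi_1\one_I\|_2\|\varphi_2\one_I\|_2.
\]
Since $\bS_\G=\bS_{\D(Q)}-\sum_{I\in\I_Q}\bS_{\D(I)}$ and the cubes $I$ are disjoint, $\|\bS_\G\|_2\le2A$. We use this and \eqref{e:cz} for $\bS_\G(g_1,g_2)$, and apply Lemma \ref{iter} to each $\bS^n$. The result is
\[
|\bS_{\D(Q)}(f_1,f_2)|\le CA|Q|\av{f_1}_Q\av{f_2}_Q+\sum_{I\in\I_Q}|\bS_{\D(I)}(f_1,f_2)|.
\]
Iterate this inequality, starting from each $Q_k$. The iteration terminates by A1, because the cubes of $\cS_\nu$ have sidelength at most $2^{-\nu}\ell(Q_1)$. Each term produced is a multiple of a term of $\Lambda_{\cS_\D}$, except for those coming from $\cS_0$. These, and by \eqref{e:tail} also the cubes with $\ell(R)>\ell(Q_1)$, contribute at most $CA|\overline Q|\av{f_1}_{\overline Q}\av{f_2}_{\overline Q}$. This proves the proposition. \qed

\subsection{Proof of Lemma \ref{iter}}
We may assume $\av{f_1}_Q=\av{f_2}_Q=1$. If $I\in\I_Q$ meets $R\in\G$, then $I\subsetneq R$. For $R\in\G$ and $m\ge1$ define
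\[
\delta_m(R)=\frac1{|R|}\sum_{\substack{I\in\I_Q,\ I\subsetneq R\\ \ell(I)>2^{-m}\ell(R)}}|I|.
\]
The cubes $I$ are disjoint, and each is counted for fewer than $m$ cubes $R$. Therefore
\begin{equation}\label{e:delta}
\delta_m(R)\le1,\qquad\sum_{R\in\G}\delta_m(R)|R|\le m|Q|.
\end{equation}
As $b_i\one_I$ has mean zero, $E_R^m$ annihilates it when $\ell(I)\le2^{-m}\ell(R)$. So \eqref{e:cz} yields
\begin{equation}\label{e:bad}
\|E_R^mb_i\|_1\lesssim\delta_m(R)|R|.
\end{equation}

We have to bound $\bS_\G(b_1,b_2)$, $\bS_\G(b_1,g_2)$ and $\bS_\G(g_1,b_2)$. By \eqref{e:size}, \eqref{e:bad} and \eqref{e:delta},
\[
|\bS_\G(b_1,b_2)|\lesssim\sum_{R\in\G}\delta_{m_1}(R)\delta_{m_2}(R)|R|\le\min\{m_1,m_2\}|Q|.
\]
For the second form we separate the mean of $g_2$ and use A2 and A3:
\begin{equation}\label{e:mixed}
S_R(b_1,g_2)=S_R(E_R^{m_1}b_1,P_R^{m_2}g_2)+(g_2)_R\int_Ru_{1R}\,E_R^{m_0}b_1.
\end{equation}
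Since $|u_{1R}|\le1$, the last term is at most $C\delta_{m_0}(R)|R|$ in absolute value, and these bounds sum to at most $Cm_0|Q|$. The first terms on the right of \eqref{e:mixed} contribute at most a constant times
\begin{align*}
\sum_{R\in\G}\delta_{m_1}(R)|R|^{\frac12}\|P_R^{m_2}g_2\|_2
&\le\Big(\sum_{R\in\G}\delta_{m_1}(R)^2|R|\Big)^{\frac12}\Big(\sum_{R\in\G}\|P_R^{m_2}g_2\|_2^2\Big)^{\frac12}\\
&\le\sqrt{m_1|Q|}\,\sqrt{m_2}\,\|g_2\|_2\lesssim\sqrt{m_1m_2}\,|Q|,
\end{align*}
by \eqref{e:delta} and \eqref{e:orth}. For a Haar shift $u_{1R}=0$, and $P_R^{m_2}$ may be replaced by $D_R^{m_2}$. The same computation then gives $|\bS_\G(b_1,g_2)|\lesssim\sqrt{m_1}\,|Q|$. The form $\bS_\G(g_1,b_2)$ is treated symmetrically. \qed

\section{Proof of Theorem \ref{main}}\label{s3}

Let $A=[\omega_0,\omega_0]+[\omega_1,\omega_2]<\infty$. For $n\ge1$ and $i=0,1,2$ put $m_i(n)=N_{\omega_i}(2^{-n})$. These integers are nondecreasing in $n$ and satisfy
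\begin{equation}\label{e:mn}
\omega_i(2^{-m_i(n)})\le2^{-n}<\omega_i(2^{1-m_i(n)}),\qquad m_i(n)\ge n.
\end{equation}
Since $N_\omega$ is nonincreasing,
\begin{equation}\label{e:discrete}
[\omega_i,\omega_k]\le\sum_{n\ge1}2^{-n}\sqrt{m_i(n)m_k(n)}\le2[\omega_i,\omega_k].
\end{equation}

\subsection{Main line of proof}
Call $H$ a \emph{Lipschitz kernel with constant} $B$ if $|H(x_1,x_2)|\le B|x_1-x_2|^{-d}$ and, for $|h|\le|x_1-x_2|/2$,
\[
|H(x_1+h,x_2)-H(x_1,x_2)|+|H(x_1,x_2+h)-H(x_1,x_2)|\le\frac{B|h|}{|x_1-x_2|^{d+1}}.
\]
We quote the sparse $T(1)$ theorem for such kernels. In view of Remark \ref{r:standard}, it is \cite[Theorem 2]{CDO} with H\"older exponent $1$; see also \cite{DJ,LM}.

\begin{proposition}[\cite{CDO}]\label{classical}
If $T$ has a Lipschitz kernel with constant $1$ and satisfies B3, then $\spn T\lesssim1$.
\end{proposition}

The reduction to this case is a statement about kernels alone.

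\begin{proposition}\label{reduce}
Let $K$ satisfy B1 and B2. There are an operator $G$ with $\spn G\lesssim A$ and a Lipschitz kernel $H$ with constant $CA$ such that $G$ has kernel $K-H$.
\end{proposition}

Let $T\in\U(\omega_0,\omega_1,\omega_2)$ and take $G,H$ from Proposition \ref{reduce}. Then $T-G$ has kernel $H$. Since $\|G\|_2\lesssim A$, the operator $(CA)^{-1}(T-G)$ satisfies B3. Proposition \ref{classical} gives $\spn{T-G}\lesssim A$, and hence $\spn T\lesssim A$. Finally, $\Lambda^*(f_1,f_2)$ is finite, so some sparse $\cS$ depending only on $f_1,f_2$ satisfies $\Lambda^*(f_1,f_2)\le2\Lambda_\cS(f_1,f_2)$. This proves Theorem \ref{main}, given Proposition \ref{reduce}.

\subsection{Two decomposition lemmas}
The first lemma localizes $K_j$ to cubes. A plain cutoff would not preserve B2, so a correction is needed.

\begin{lemma}\label{local}
Let $K$ satisfy B1 and B2. To every cube $Q\subset\R^d$ whose sidelength is an integer power of $2$ one can assign a kernel $\sigma_Q$, supported in $Q\times Q$ and depending continuously on the position of $Q$, such that:
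\begin{itemize}
\item[(i)] $|\sigma_Q|\lesssim|Q|^{-1}$, and moving $x_i$ by $h$ changes $\sigma_Q$ by at most $C|Q|^{-1}\omega_i(|h|/\ell(Q))$;
\item[(ii)] each marginal $u$ of $\sigma_Q$ satisfies $|u(x+h)-u(x)|\lesssim\omega_0(|h|/\ell(Q))$;
\item[(iii)] if $\ell(Q)=2^{j+4}$, then $|Q|^{-1}\int_{\R^d}\sigma_{Q+w}\dd w=K_j$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling it suffices to treat $j=0$. Fix a Lipschitz function $\phi\ge0$ of integral $1$ supported in $\{|x|\le1\}$, and let $\phi_w=\phi(\cdot-w)$. Define
\[
F_w(x_2)=\int K_0(y,x_2)\phi_w(y)\dd y,\qquad\widetilde K(x_1,x_2)=\int\phi_w(x_1)F_w(x_2)\dd w,
\]
\[
\rho_w(x_1,x_2)=\phi_w(x_1)\big(K_0(x_1,x_2)-F_w(x_2)\big)+\phi_w(x_2)\widetilde K(x_1,x_2).
\]
Then $\int\rho_w\dd w=K_0-\widetilde K+\widetilde K=K_0$, and $\rho_w$ vanishes unless $|x_1-w|,|x_2-w|\le4$. Set $\sigma_Q=16^d\rho_w$ when $Q$ has center $w$ and sidelength $16$. This gives (iii).

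The functions $F_w$ and $\widetilde K$ are bounded by $1$ and have modulus $\omega_2$ in $x_2$, and $\widetilde K$ is Lipschitz in $x_1$. With \eqref{e:concave}, this gives (i). If $u_1=\int K_0\dd x_2$ and $u_2=\int K_0\dd x_1$, then
\begin{align*}
\int\rho_w\dd x_1&=\phi_w(x_2)u_2(x_2),\\
\int\rho_w\dd x_2&=\phi_w(x_1)\Big(u_1(x_1)-\int u_1\phi_w\Big)+\int\phi_w(x_2)\widetilde K(x_1,x_2)\dd x_2.
\end{align*}
The last integral is a bounded Lipschitz function of $x_1$, so (ii) follows from B2.
\end{proof}

The second lemma says that a shift is bounded on $L^2$ modulo a shift of the lowest type.

\begin{lemma}\label{split}
Let $\bS$ be a dyadic shift of type $(m_0,m_1,m_2)$. There is a shift $\bH$ of type $(1,1,1)$, involving only subcubes of the cubes which occur in $\bS$, such that
\[
\|\bS-5m_0\bH\|_2\lesssim m_0+\sqrt{m_1m_2}.
\]
\end{lemma}

\begin{proof}
Let $\gamma_Q$ be the common mean of $u_{1Q}$ and $u_{2Q}$ on $Q$. Separating the means of $f_1$ and $f_2$, we get
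\begin{equation}\label{e:four}
\begin{split}
S_Q(f_1,f_2)={}&S_Q(P_Q^{m_1}f_1,P_Q^{m_2}f_2)+\gamma_Q|Q|(f_1)_Q(f_2)_Q\\
&+(f_2)_Q\int_Q(u_{1Q}-\gamma_Q)f_1+(f_1)_Q\int_Q(u_{2Q}-\gamma_Q)f_2.
\end{split}
\end{equation}
By \eqref{e:size} and \eqref{e:orth}, the sum over $Q$ of the first terms on the right is a form of $L^2$ norm at most $\sqrt{m_1m_2}$. Consider the paraproducts
\[
\Pi_{iQ}(f,g)=\sum_{R\in\D(Q)}g_R\int f\,\Delta_Ru_{iQ}.
\]
By A3, only cubes with $\ell(R)>2^{-m_0}\ell(Q)$ contribute. Since $|u_{iQ}|\le1$, we have $\sum_{R\subset R_0}\|\Delta_Ru_{iQ}\|_2^2\le|R_0|$ for every $R_0\in\D(Q)$. The dyadic Carleson embedding theorem thus gives $\|\Pi_{iQ}\|_2\le2$. Moreover $\sum_R\Delta_Ru_{iQ}=u_{iQ}-\gamma_Q$ on $Q$, so
\[
\Pi_{iQ}(f,g)-g_Q\int_Q(u_{iQ}-\gamma_Q)f=\Pi_{iQ}(f,g-g_Q)=\Pi_{iQ}(P_Q^{m_0}f,P_Q^{m_0}g).
\]
By \eqref{e:orth}, the absolute values of these differences sum over $Q$ to at most $2m_0\|f\|_2\|g\|_2$. Comparing with \eqref{e:four}, we obtain the required estimate for the form defined by
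\[
5m_0\bH(f_1,f_2)=\sum_Q\Big(\Pi_{1Q}(f_1,f_2)+\Pi_{2Q}(f_2,f_1)+\gamma_Q|Q|(f_1)_Q(f_2)_Q\Big).
\]
Regroup the right side according to $R$. The kernel attached to $R\times R$ is
\[
\frac1{|R|}\Big(\gamma_R+\sum_{Q\supset R}\big(\Delta_Ru_{1Q}(x_1)+\Delta_Ru_{2Q}(x_2)\big)\Big).
\]
It has depth $1$ in each variable. At most $m_0$ cubes $Q$ contribute, so it is bounded by $(1+4m_0)|R|^{-1}$. Hence $\bH$ is a shift of type $(1,1,1)$.
\end{proof}

\subsection{Proof of Proposition \ref{reduce}}
We approximate $K$ by averages of shifts, apply Lemma \ref{split} in each lattice, and show that averaging turns the shifts of type $(1,1,1)$ into Lipschitz kernels.

\smallskip
\emph{Step 1: expansion into shifts.} Let $\sigma_Q$ be as in Lemma \ref{local}. Denote its marginals by $v_{1Q}(x_1)$, $v_{2Q}(x_2)$ and their common mean on $Q$ by $\gamma_Q$. On $Q\times Q$ write
\[
\sigma_Q=c_Q+p_Q,\qquad p_Q=|Q|^{-1}\big(v_{1Q}(x_1)+v_{2Q}(x_2)-\gamma_Q\big).
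\]
The marginals of $c_Q$ vanish. Since $v_{iQ}$ inherits the modulus $\omega_i$ from $\sigma_Q$, the kernel $c_Q$ satisfies the estimates (i) within $Q\times Q$. By (ii), $p_Q$ satisfies them there with $\omega_0$ in place of both $\omega_1$ and $\omega_2$.

For $n\ge1$ let
\[
c_Q^n=\big(E_Q^{m_1(n)}\otimes E_Q^{m_2(n)}\big)c_Q,\qquad p_Q^n=\big(E_Q^{m_0(n)}\otimes E_Q^{m_0(n)}\big)p_Q,
\]
and let $c_Q^0=p_Q^0=0$. By \eqref{e:mn},
\begin{equation}\label{e:approx}
|c_Q-c_Q^n|+|p_Q-p_Q^n|\lesssim2^{-n}|Q|^{-1},\qquad n\ge0.
\end{equation}
The marginals of $c_Q^n$ still vanish. Consequently, after division by $C2^{-n}$, the kernels $c_Q^n-c_Q^{n-1}$ are admissible for a shift of type $(1,m_1(n),m_2(n))$, and the kernels $p_Q^n-p_Q^{n-1}$ for a shift of type $(m_0(n),m_0(n),m_0(n))$.

Fix $J\ge1$. Let $z$ be uniformly distributed in $[0,2^{J+4})^d$, and let $\D^z$ be the standard lattice translated by $z$. Let $\bS^{J,z}$ be the sum of the forms with kernels $c_Q^J+p_Q^J$ over those $Q\in\D^z$ with $\ell(Q)=2^{j+4}$, $|j|\le J$. Telescoping in $n$ and using \eqref{e:discrete}, we can write it as a finite combination of shifts:
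\begin{equation}\label{e:expansion}
\bS^{J,z}=\sum_\nu\tau_\nu\bS^\nu,\qquad\sum_\nu|\tau_\nu|\kappa(\bS^\nu)\lesssim\sum_{n\ge1}2^{-n}\Big(m_0(n)+\sqrt{m_1(n)m_2(n)}\Big)\lesssim A.
\end{equation}
For fixed $J$, all kernels here and below are bounded and jointly measurable in $(z,x_1,x_2)$, so we may take expectations in $z$. Property (iii) says that the expected sum of $\sigma_Q$ over the cubes of $\D^z$ of sidelength $2^{j+4}$ is $K_j$, for $j\le J$. By \eqref{e:approx}, the kernel $K^J$ of $\mathbb E\,\bS^{J,z}$ therefore satisfies
\[
\Big|K^J-\sum_{|j|\le J}K_j\Big|\lesssim2^{-J}|x_1-x_2|^{-d}.
\]
In particular $K^J\to K$ locally uniformly off the diagonal.

\smallskip
\emph{Step 2: the sparse part.} Apply Lemma \ref{split} to each term of \eqref{e:expansion}. The shifts of type $(1,1,1)$ form an absolutely convex set. We thus obtain such a shift $\bH^{J,z}$ on $\D^z$, involving only cubes of sidelength at most $2^{J+4}$, and a dimensional constant $C_0$ with
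\[
\|\bS^{J,z}-C_0A\,\bH^{J,z}\|_2\lesssim A.
\]
This difference is itself a finite combination of shifts. By \eqref{e:expansion} and Proposition \ref{comb}, its sparse norm is at most $CA$. Its expectation $G^J$ then also satisfies $\spn{G^J}\lesssim A$.

\smallskip
\emph{Step 3: the smooth part.} Let $h_\ell^z$ be the sum of the kernels of $\bH^{J,z}$ over the cubes of sidelength $\ell$. It is bounded by $\ell^{-d}$ and vanishes when $|x_1-x_2|\ge\ell$. Replacing $x_i$ by $x_i+h$ does not change it unless these two points lie in different cubes of $\D^z$ of sidelength $\ell/2$. That event has probability at most $2d|h|/\ell$. So, for $|h|\le|x_1-x_2|/2$, the function $\mathbb E\sum_\ell h_\ell^z$ changes by at most
\[
\sum_{\ell>|x_1-x_2|/2}2\ell^{-d}\,\frac{2d|h|}{\ell}\lesssim\frac{|h|}{|x_1-x_2|^{d+1}},
\]
where $\ell$ runs over powers of $2$. The same function is bounded by $C|x_1-x_2|^{-d}$. Hence $H^J=C_0A\,\mathbb E\sum_\ell h_\ell^z$ is a Lipschitz kernel with constant $CA$, and $G^J$ has kernel $K^J-H^J$.

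\smallskip
\emph{Step 4: the limit.} The operators $G^J$ are uniformly bounded on $L^2$, so a subsequence converges in the weak operator topology to some $G$. By the Arzel\`a--Ascoli theorem we may assume that along this subsequence $H^J$ converges locally uniformly off the diagonal to some $H$. The sparse bound and the kernel estimates pass to the limit, and $G$ has kernel $K-H$. \qed

\section{Proof of Theorem \ref{sharp}}\label{s4}

Let $U=[0,1)^d$, write $x=(x^1,\dots,x^d)$, and let $r_k(x)=(-1)^{\lfloor2^kx^1\rfloor}$ for $k\ge1$. By Khintchine's inequality, a sum of $m$ distinct $r_k$ has $L^1(U)$ norm at least $c\sqrt m$. We set $\sgn0=0$. It suffices to construct examples which meet the required conditions after division by a dimensional constant.

\subsection{Test functions}
For an integer $L\ge0$ and $0<\varepsilon\le\frac14$, let
\[
Y=U\cap2^{-L}\Z^d,\qquad Z_\varepsilon=Y+[0,\varepsilon2^{-L})^d,\qquad\chi_\varepsilon=\varepsilon^{-d}\one_{Z_\varepsilon}.
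\]
Let $X$ be the set of $x\in U$ for which the fractional part of $2^Lx^1$ lies in $[\frac12,\frac34)$. On each cube of $\D_L(U)$, the function $\chi_\varepsilon$ has mean $1$ and $\one_X$ has mean $\frac14$.

\begin{lemma}\label{test}
Let $f_1$ vanish off $Z_{1/4}$, let $f_2$ vanish off $X$, and let $\av{f_i}_I\le1$ for $i=1,2$ and all $I\in\D_L(U)$. Then $\Lambda^*(f_1,f_2)\lesssim1$.
\end{lemma}

\begin{proof}
A cube $Q$ meeting both sets has $\ell(Q)\ge2^{-L-2}$. Hence $\av{f_i}_Q\lesssim\min\{1,|Q|^{-1}\}$, which is at most $C(1+|x|)^{-d}$ for all $x\in Q$. By sparseness, $\Lambda_\cS(f_1,f_2)\lesssim\int(1+|x|)^{-2d}\dd x$.
\end{proof}

All pairs of test functions in Subsections \ref{ssa} and \ref{ssc} satisfy the hypotheses of this lemma.

\subsection{Proof of (a)}\label{ssa}
By symmetry assume $m_1\ge m_2$. The single kernel $s_U=r_{m_1}(x_1)r_{m_2}(x_2)$ defines a Haar shift of $L^2$ norm $1$, and so of sparse norm at least $c$. We may therefore ignore bounded values of the quantities to be estimated from below. Kernels $s_Q$ which are not specified are zero.

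\smallskip
\emph{The term $m_0$.} Let $m_0\ge4$, $L=\lfloor m_0/2\rfloor$ and $\varepsilon=2^{-L}$. Put
\[
s_Q=|Q|^{-1}\one_{Z_\varepsilon}(x_1),\qquad Q\in\D_j(U),\quad0\le j<L.
\]
This shift has the required type because $2L\le m_0\le m_1$. Any part of one generation has $L^2$ norm at most $\varepsilon^{d/2}$, so every subshift has norm at most $L2^{-Ld/2}\le2$. On the other hand, $\bS(\chi_\varepsilon,\one_X)=L/4$.

\smallskip
\emph{The term $\sqrt{m_1m_2}$.} Let $m_1\ge12$ and $\mu=\min\{m_2,\lfloor m_1/3\rfloor\}$. Let $L$ be the largest multiple of $\mu$ not exceeding $m_1/3$, and let $\varepsilon=2^{-L}$. Put
\[
s_Q=|Q|^{-1}(r_{2L+1}\one_{Z_\varepsilon})(x_1)\,r_{\mu(1+\lfloor j/\mu\rfloor)}(x_2),\qquad Q\in\D_j(U),\quad0\le j<L.
\]
These kernels have vanishing marginals, depth $2L+1\le m_1$ in $x_1$, and depth $\mu\le m_2$ in $x_2$. Subshifts have norm at most $2$, as before. With $\psi=\mu\sum_{l=1}^{L/\mu}r_{l\mu}$, which has depth $L$ on $U$,
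\[
\bS(r_{2L+1}\chi_\varepsilon,\one_X\sgn\psi)=\frac14\int_U|\psi|\gtrsim\sqrt{L\mu}\gtrsim\sqrt{m_1m_2}.
\]

\smallskip
\emph{Haar shifts.} We use the kernels $s_Q=|Q|^{-1}r_{j+m_1}(x_1)r_{j+m_2}(x_2)$, $Q\in\D_j(U)$, with two ranges of $j$.

If $m_2\ge2$, take $L=m_2-2$ and $0\le j\le L$. Let $f_2$ be the translate of $\chi_\varepsilon$ by $2^{-L-1}$ in the first coordinate. All $r_k$ involved have $k\ge L+2$, so for small $\varepsilon$ they equal $1$ wherever $\chi_\varepsilon$ or $f_2$ is nonzero. Thus $\bS(\chi_\varepsilon,f_2)=m_2-1$.

If $m_1>m_2$, take $L=m_1-1$ and $0\le j<m_1-m_2$. For small $\varepsilon$ all $r_{j+m_1}$ equal $1$ on $Z_\varepsilon$, and $\psi=\sum_jr_{j+m_2}$ has depth $L$ on $U$. Thus $\bS(\chi_\varepsilon,\one_X\sgn\psi)\gtrsim\sqrt{m_1-m_2}$. Since $\sqrt{m_1}\le\sqrt{m_1-m_2}+m_2$, part (a) follows.

\subsection{Proof of (b)}
The function $\beta(x)=\prod_{i=1}^d\dist(x^i,\Z)$ is Lipschitz, has mean $4^{-d}$ on $U$, and vanishes on the boundaries of the unit lattice cubes. For $m\ge1$ put
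\[
v_m(x)=\one_U(x)\,\beta(2^mx)\,\sgn\big(r_1(x)+\dots+r_m(x)\big).
\]
Then $|v_m|\le1$, $\int v_m=0$, and $v_m$ is Lipschitz on $\R^d$ with constant $C2^m$. In each cube of $\D_m(U)$, reflection in the first coordinate preserves $v_m$ and changes the sign of $r_k$ almost everywhere if $k>m$. Hence $\int v_mr_k=0$ for $k>m$, and
\begin{equation}\label{e:pair}
\int v_m\,(r_1+\dots+r_q)=4^{-d}\int_U|r_1+\dots+r_m|\gtrsim\sqrt m,\qquad q\ge m.
\end{equation}
Define $m_i(n)$ as in Section \ref{s3}; the relations \eqref{e:mn} and \eqref{e:discrete} hold for arbitrary moduli. Let $\mu_i(n)=\lceil m_i(n)/2\rceil$, fix $M\ge1$, and set
\[
\Phi(x_1,x_2)=\sum_{n=1}^M2^{-n}v_{\mu_1(n)}(x_1)\,v_{\mu_2(n)}(x_2).
\]
We claim that $\Phi$ has modulus $C\omega_i$ in $x_i$. It is enough to show that
\[
\sum_{n\ge1}2^{-n}\min\{1,2^{m_i(n)/2}t\}\lesssim\omega_i(t),\qquad t>0.
\]
The terms with $2^{-n}\le\omega_i(t)$ sum to at most $2\omega_i(t)$. For any other $n$, \eqref{e:mn} forces $t<2^{1-m_i(n)}$. Then \eqref{e:mn} and \eqref{e:concave} give $2^{-n}2^{m_i(n)}t\le2\omega_i(t)$. As $m_i(n)\ge n$, the $n$-th term is at most $2^{1-n/2}\omega_i(t)$, which proves the claim.

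Take $L\ge\max\{\mu_1(M),\mu_2(M)\}$, and write $Q=y_Q+2^{-j}U$ for $Q\in\D_j(U)$. Let $T$ be the integral operator with kernel $\sum_{0\le j<L}K_{-j}$, where
\[
K_{-j}(x_1,x_2)=2^{jd}\sum_{Q\in\D_j(U)}\Phi\big(2^j(x_1-y_Q),2^j(x_2-y_Q)\big).
\]
Condition B1 holds up to a constant, and all marginals vanish. To check B3, let $T_j$ be the integral operator with kernel $K_j$, and let $P$ be any cube. Then $|T_j\one_P|\lesssim\min\{1,2^{-jd}|P|\}$, and $T_j\one_P$ vanishes at distance greater than $2^j$ from $\partial P$. Therefore
\[
\sum_j\int_P|T_j\one_P|\lesssim|P|\sum_{j\in\Z}\min\Big\{\frac{2^j}{\ell(P)},\frac{|P|}{2^{jd}}\Big\}\lesssim|P|.
\]
The same holds for the transposes.

Finally let $f=\one_U\sum_{k=1}^{2L}r_k$, so that $\|f\|_2^2=2L$. For $Q\in\D_j(U)$ and $x\in U$, the function $f(y_Q+2^{-j}x)$ equals a constant plus $r_1(x)+\dots+r_{2L-j}(x)$. By \eqref{e:pair},
\[
\av{Tf,f}\gtrsim L\sum_{n=1}^M2^{-n}\sqrt{m_1(n)m_2(n)}.
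\]
Dividing by $\|f\|_2^2$, letting $M\to\infty$ and using \eqref{e:discrete}, we obtain (b).

\subsection{Proof of (c)}\label{ssc}
We have $\omega_0\le\min\{\omega_0,\omega_1\}+\min\{\omega_0,\omega_2\}$. By symmetry we may thus assume that the modulus $\omega=\min\{\omega_0,\omega_1\}$ satisfies $[\omega,\omega]\ge\frac12[\omega_0,\omega_0]$. Fix $L\ge1$. For $0\le j<L$ and $k=L-j$ put
\begin{gather*}
\theta_k(x)=\big(1-2^{L+k}\dist(x,Y)\big)_+,\\
K_{-j}(x_1,x_2)=\omega(4^{-k})\,\theta_k(x_1)\,2^{jd}\big(1-2^j|x_1-x_2|\big)_+,
\end{gather*}
and let $T$ be the integral operator with kernel $\sum_jK_{-j}$. Since $L+k=j+2k$, \eqref{e:concave} gives
\[
\omega(4^{-k})|\theta_k(x+h)-\theta_k(x)|\le\omega(4^{-k})\min\{1,4^k2^j|h|\}\le\omega(2^j|h|).
\]
So at scale $2^{-j}$, the kernel $K_{-j}$ and its marginals have modulus $C\omega$ in $x_1$ and are Lipschitz in $x_2$. Hence B1 and B2 hold up to a constant. The support of $\theta_k$ occupies at most a fraction $C2^{-kd}$ of any cube of sidelength $2^{1-j}$. Consequently $\int K_{-j}\dd x_1\lesssim2^{-kd}$, while $\int K_{-j}\dd x_2\lesssim1$. Schur's test gives $\|T\|_2\lesssim\sum_k2^{-kd/2}\lesssim1$, and B3 follows, again up to a constant.

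Let $\varepsilon=2^{-L-1}$ and $x_1\in Z_\varepsilon$. Then $\theta_k(x_1)\ge\frac12$ for $1\le k\le L$. Moreover $1-2^j|x_1-x_2|\ge\frac12$ for $x_2$ in the cube of $\D_{j+1}(U)$ containing $x_1$, and $X$ fills a quarter of that cube. Thus
\[
\av{T\chi_\varepsilon,\one_X}\gtrsim\sum_{k=1}^L\omega(4^{-k}).
\]
By \eqref{e:concave}, $[\omega,\omega]\le6\sum_{k\ge1}\omega(4^{-k})$. Part (c) follows from Lemma \ref{test} on letting $L\to\infty$.

\smallskip
Suppose finally that the lower bound in (b) or (c) is infinite. Among the normalized examples above, choose $T^{(\nu)}$, $\nu\ge1$, whose relevant norm is at least $4^\nu$. Their kernels are bounded and supported in $[-2,3]^{2d}$. Translate $T^{(\nu)}$ by $10\nu$ in the first coordinate, and let $T=\sum_\nu2^{-\nu}T^{(\nu)}$. The sum is locally finite, and $T$ satisfies the required conditions by convexity. Testing on functions supported in the $\nu$-th translate of $[-2,3]^d$ shows that the relevant norm of $T$ is at least $2^\nu$ for every $\nu$. \qed

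\section{The vector-valued case and weighted bounds}\label{s5}

Because Theorem \ref{main} has $L^1$ averages in both entries, known implications extend the quantitative weighted theory of Calder\'on--Zygmund operators to our class. For $f\in L^\infty_c(\R^d;\R^n)$ let
\[
\cb f_Q=\Big\{\frac1{|Q|}\int_Qf\varphi:\ \varphi:Q\to[-1,1]\text{ measurable}\Big\}
\]
be the convex body average of \cite{NPTV}. Write $\cb{f_1}_Q\cdot\cb{f_2}_Q$ for the largest inner product of a vector in the first body with a vector in the second. For a matrix weight $W$ let $[W]_{A_2}=\sup_Q\|(W_Q)^{1/2}((W^{-1})_Q)^{1/2}\|^2$.

\begin{corollary}\label{weights}
Let $A=[\omega_0,\omega_0]+[\omega_1,\omega_2]<\infty$ and $T\in\U(\omega_0,\omega_1,\omega_2)$. Then
\[
\|T\|_{L^1\to L^{1,\infty}}\le CA,\qquad\|T\|_{L^p(w)\to L^p(w)}\le C_{d,p}A\,[w]_{A_p}^{\max\{1,\frac1{p-1}\}}\quad(1<p<\infty).
\]
Suppose also that $T$ preserves real-valued functions. For $f_1,f_2\in L^\infty_c(\R^d;\R^n)$ there is a sparse collection $\cS$, depending only on $f_1,f_2$, such that
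\begin{equation}\label{e:convex}
|\av{(T\otimes\mathrm{Id}_{\R^n})f_1,f_2}|\le C_{d,n}A\sum_{Q\in\cS}|Q|\,\cb{f_1}_Q\cdot\cb{f_2}_Q.
\end{equation}
Consequently $\|T\otimes\mathrm{Id}_{\R^n}\|_{L^2(W)\to L^2(W)}\le C_{d,n}A\,[W]_{A_2}^{3/2}$. The same conclusions hold for dyadic shifts and Haar shifts, with $A$ replaced by the corresponding factor in Theorem \ref{shift}.
\end{corollary}

\begin{proof}
The scalar estimates hold for any operator, with $\spn T$ in place of $A$; see \cite{CCDO,LM}. Laukkarinen and Lorist \cite[Theorem A]{LL} proved that every bilinear form on $L^\infty_c$ with sparse norm at most $A$ satisfies \eqref{e:convex} for some sparse $\cS$. They use complex convex bodies, which for real functions changes the products by a factor of at most $4$.

The supremum over $\cS$ of the sum in \eqref{e:convex} is finite, being at most a constant times $\Lambda^*(|f_1|,|f_2|)$. A collection which attains half of it therefore serves for all $T$. Finally, by \cite[Section 3.3]{CDO} or \cite{NPTV}, that sum is at most $C_{d,n}[W]_{A_2}^{3/2}\|f_1\|_{L^2(W)}\|f_2\|_{L^2(W^{-1})}$.
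\end{proof}

The exponent $3/2$ cannot be lowered even for the Hilbert transform \cite{DPTV}.

\end{document}
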